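\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\CP{{\mathbb C}P^2}
\def\CPb{\overline{{\mathbb C}P^2}}
\def\PD{\operatorname{PD}}
\def\s{{\mathfrak s}}
\def\tfrak{{\mathfrak t}}

\begin{document}

\title{Log transforms of four dimensional manifolds\\ and one stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By a theorem of Wall, homotopy equivalent, closed, simply connected
4-manifolds become diffeomorphic once sufficiently many $S^2$-bundles over
$S^2$ have been added as summands \cite{W}. Write $S_0=S^2\times S^2$ and
$S_1=S^2\widetilde\times S^2$, and call the connected sum with either one a
stabilization. It is not known whether one stabilization always suffices for
closed manifolds. For contractible manifolds, Kang showed that one copy of
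$S_0$ does not \cite{Ka}. On the positive side, Auckly proved that one copy of
$S_1$ undoes a geometrically null $+1$ log transform, and also undoes knot
surgery \cite{Au} (see also \cite{Ak,B}). The best general result known to us
is due to Baykur and Sunukjian \cite{BS}. They show that simply connected
manifolds related by an \emph{integral} log transform become diffeomorphic
after one stabilization, with the bundle left undetermined in the spin case.
They handle several transforms one step at a time, and suggest continued
fractions for non-integral ones. Both procedures need every intermediate
manifold to be simply connected.

In this paper, we will prove that one stabilization undoes \emph{every} log
transform between simply connected manifolds, and we will say which bundle to
use (Theorem~\ref{one}). We will then treat simultaneous log transforms on an
arbitrary number of tori, with no assumption on intermediate manifolds. One
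copy of $S_1$ suffices if the complement of the tori has cyclic fundamental
group, and two suffice if that group is virtually solvable
(Theorem~\ref{links}). Finally, we will use Heegaard Floer homology to show
that the converse of these results is false for manifolds with boundary
(Theorem~\ref{no}).

The last result has the following motivation. Auckly pointed out that Wall's
problem would be solved if any two homotopy equivalent, simply connected
manifolds were joined by geometrically null log transforms. He asked whether
the proof of the cork theorem \cite{CFHS,Ma} could be modified to give a finite
set of moves. Stern asked a similar question about general log transforms
\cite{St}. Baykur and Sunukjian answered it using intermediate manifolds with
$S^1\times S^3$ summands, and left open whether the transforms can be made
simultaneous, or made to preserve the homeomorphism type \cite{BS}. We will
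construct homeomorphic contractible manifolds that become diffeomorphic after
one stabilization, but are not related by surgery on any link of tori. Nor are
they related by any sequence of such surgeries through contractible manifolds,
even if twists along finitely many prescribed corks are allowed. So the program
cannot be carried out inside a cork. We do not settle Wall's problem, or these
questions, for closed manifolds.

All manifolds are smooth, compact and oriented, and 4-manifolds are connected.
The symbol $\cong$ denotes an orientation preserving diffeomorphism that is the
identity on the (possibly empty) boundary.

\section*{Families of Fillings}

Let $E$ be the exterior of $n$ disjoint tori with trivial normal bundles in the
interior of a 4-manifold. Let $\Lambda_i\approx\Z^3$ be the first homology of
the $i$th new boundary component, and call a primitive element of $\Lambda_i$ a
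\emph{slope}. For a tuple of slopes $\alpha=(\alpha_1,\dots,\alpha_n)$, let
$E(\alpha)$ be the result of gluing in copies of $T^2\times D^2$ with meridians
$\alpha_i$. Two manifolds $E(\alpha)$ and $E(\beta)$ are said to be related by
simultaneous log transforms, or by a log transform if $n=1$. In that case the
transform is integral if $\alpha$ and $\beta$ are part of a basis. This section
gives two ways to travel between fillings.

The first is to change one slope at a time while controlling homology. Call
$\alpha$ \emph{odd} if $H_1(E(\alpha))$ is finite of odd order, and \emph{odd
cyclic} if it is also cyclic. Suppose that $\alpha$ and $\beta$ are odd cyclic
and agree in the first $j-1$ places. We will find a slope $x\in\Lambda_j$ that
can replace both $\alpha_j$ and $\beta_j$.

Let $Q=H_1(E)/\langle\alpha_i:i\ne j\rangle$. The group $Q/\langle x\rangle$ is
cyclic of odd order exactly when its tensor product with $\Z/p$ has dimension
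$0$ for $p=2$ and dimension at most $1$ for all other primes. Since
$Q/\langle\alpha_j\rangle$ is finite, $Q$ has rank at most one, so only
finitely many primes impose a condition on $x$. Since $\alpha_j$ satisfies the
conditions, each one says just that $x$ is nonzero in $Q\otimes\Z/p$, and it
excludes a proper subspace of $\Lambda_j\otimes\Z/p$. The same is true for
$\beta$. A vector space is never the union of two proper subspaces, so the
Chinese remainder theorem gives a nonzero $x$ satisfying both sets of
conditions. Dividing $x$ by its divisibility preserves the conditions and makes
it a slope. For odd tuples, use only the prime $2$. Induction on $j$ now gives
the following.

\begin{lemma}\label{path}
Any two odd tuples are joined by a sequence of odd tuples in which consecutive
terms differ in one entry. The same holds for odd cyclic tuples.
\end{lemma}

The second way passes through a filling that is not $T^2\times D^2$. Take
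$n=1$, and let $L\subset\Lambda$ be a direct summand of rank two. Write the
boundary 3-torus as $S^1\times\Sigma$, where $\Sigma$ is a 2-torus with
$H_1(\Sigma)=L$. For a slope $\alpha\in L$, let $V_\alpha$ be the solid torus
with boundary $\Sigma$ and meridian $\alpha$. Then
$E(\alpha)=E\cup(S^1\times V_\alpha)$. Let $\ell_\alpha\subset E(\alpha)$ be
the core circle of one copy of $V_\alpha$.

If $(\alpha,\gamma)$ is a basis of $L$, then $V_\alpha\cup V_\gamma$ is the
boundary of $D^4=D^2\times D^2$. Divide $S^1$ into arcs $I$ and $J$, and set
$$P(\alpha,\gamma)=(I\times V_\alpha)\cup(\partial I\times D^4)\cup
(J\times V_\gamma).$$
The last two pieces form an $S^2\times D^2$, and it takes the place of
$J\times V_\alpha=D^3\times S^1$. Thus $E\cup P(\alpha,\gamma)$ is the result
of surgery on $\ell_\alpha$, with the framing given by the longitude $\gamma$.
Since $\pi_1SO(3)=\Z/2$, the longitude $\gamma+\alpha$ gives the other framing,
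and $\gamma+2\alpha$ gives the same one. Moreover, a rotation of $S^1$
exchanges $I$ and $J$ and is isotopic to the identity. It follows that
$E\cup P(\alpha,\gamma)$ is unchanged by the moves
$$(\alpha,\gamma)\mapsto(\pm\alpha,\pm\gamma),\qquad
(\alpha,\gamma)\mapsto(\alpha,\gamma+2\alpha),\qquad
(\alpha,\gamma)\mapsto(\gamma,\alpha).$$

Fix a nonzero homomorphism $\varphi:L\to\Z/2$, and consider the bases with
$\varphi(\alpha)=\varphi(\gamma)=1$. Possibly after a swap, any two of them
differ by a matrix congruent to the identity modulo $2$. Such matrices are
generated by sign changes and the squares of the two elementary matrices. So
all these bases give the same manifold, which we denote by $E[L,\varphi]$. This
proves the next lemma.

\begin{lemma}\label{twin}
For every slope $\alpha\in L$, the two surgeries on
$\ell_\alpha\subset E(\alpha)$ yield the manifolds $E[L,\varphi]$ for the two
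homomorphisms $\varphi$ with $\varphi(\alpha)=1$.
\end{lemma}

The piece $P(\alpha,\gamma)$ is a Montesinos twin, and the lemma is a form of
Montesinos's description of the diffeomorphisms that extend over a twin
\cite{Mon}. The symmetry between $\alpha$ and $\gamma$ goes back to work on
elliptic surfaces \cite{Moi,G}. It is the middle level of the round handle in
\cite{BS}.

We will also need to follow spin structures. On the 3-torus, a spin structure
$\sigma$ of $E$ differs from the translation invariant one by a homomorphism
$\varphi_\sigma:\Lambda\to\Z/2$. It extends over $E(\alpha)$ exactly when
$\varphi_\sigma(\alpha)=1$. Suppose that it extends over $E[L,\varphi]$. For
each slope $\alpha\in L$ with $\varphi(\alpha)=1$, it then extends over
$E(\alpha)-\ell_\alpha$, and hence over $E(\alpha)$. Therefore
\begin{equation}\label{spin}
\sigma\text{ extends over }E[L,\varphi]\quad\Longrightarrow\quad
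\varphi=\varphi_\sigma|_L.
\end{equation}

\section*{Stabilization}

Recall three facts about surgery on a circle \cite[\S5.2]{GS}. The two
surgeries on a null homotopic circle in $X$ give $X\#S_0$ and $X\#S_1$. A spin
structure on $X$ extends over exactly one of the two surgeries on any circle.
If $w_2(X)$ is nonzero on some immersed sphere, then the two surgeries on any
circle are diffeomorphic, because dragging an arc of the circle around the
sphere changes the framing. In particular, $X\#S_0\cong X\#S_1$ when $X$ is
simply connected and not spin. Consequently, if a surgery on a circle in a
simply connected $X$ is not spin, then it is $X\#S_1$.

Let $X=E(\alpha)$ and $X'=E(\beta)$ be simply connected and related by one log
transform. Choose a rank two summand $L$ containing $\alpha$ and $\beta$. Both
are nonzero in $L/2L$, so there is a $\varphi$ with
$\varphi(\alpha)=\varphi(\beta)=1$. By Lemma~\ref{twin},
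$$X\#S_i\cong E[L,\varphi]\cong X'\#S_j$$
for some $i$ and $j$. It remains to identify the bundles. If $X$ or $X'$ is not
spin, then $E[L,\varphi]$ is not spin, and we may take $i=j=1$. If neither is
spin, we may also take $i=j=0$.

Suppose that both are spin, and let $\sigma$ and $\sigma'$ be the induced spin
structures on $E$. A spin structure on $E[L,\varphi]$ would restrict to the
unique spin structures on $X-\ell_\alpha$ and $X'-\ell_\beta$, and both of
these contain $E$. So if $\sigma\ne\sigma'$, then $E[L,\varphi]$ is not spin,
and $i=j=1$. If $\sigma=\sigma'$, we may choose $\varphi=\varphi_\sigma|_L$.
The structure $\sigma$ extends over one surgery on $\ell_\alpha$. By
\eqref{spin} that surgery is $E[L,\varphi]$, so $i=j=0$. If in addition
$\alpha\equiv\beta\pmod 2$, then the other surgery on $\ell_\alpha$ is also a
surgery on $\ell_\beta$. It is not spin, so it gives $i=j=1$.

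Finally, let $T\subset X$ be the torus. The group $H^1(E;\Z/2)$ is the kernel
of the map $H^2(X,E;\Z/2)=\Z/2\to H^2(X;\Z/2)$, whose image is generated by
$\PD[T]$. Thus $\sigma=\sigma'$ whenever this class is nonzero. We have proved
the following theorem.

\begin{theorem}\label{one}
Two simply connected manifolds $X=E(\alpha)$ and $X'=E(\beta)$ related by an
arbitrary log transform become diffeomorphic after one stabilization. More
precisely:
\begin{itemize}
\item[(a)] $X\#S_0\cong X'\#S_0$ if neither manifold is spin, or if both are
spin and their spin structures agree on $E$. They always agree if the torus is
nonzero in $H_2(X,\partial X;\Z/2)$.
\item[(b)] $X\#S_1\cong X'\#S_1$, except possibly when both manifolds are spin,
their spin structures agree on $E$, and $\alpha\not\equiv\beta\pmod2$.
\end{itemize}
\end{theorem}

If $\beta=\alpha+c$ and the slope $c\in L$, with $(\alpha,c)$ a basis, bounds
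an evenly framed disk in $E$, then $\ell_\alpha$ and $\ell_\beta$ are null
homotopic whatever the fundamental group is. Here $\varphi(c)=0$, so both
surgeries use the odd framing, and we recover Auckly's theorem. In the spin
cases where Theorem~\ref{one} provides only one bundle, we do not know in
general whether the other also works. The case $\sigma\neq\sigma'$ includes all
Gluck twists of $S^4$ \cite{I}.

Turn now to simultaneous log transforms. Let $X=E(\alpha)$ and $X'=E(\beta)$ be
simply connected, and let $G=\pi_1(E)$. Assume first that $G$ is cyclic. We
will show that $X\#S_1\cong X'\#S_1$, beginning with the case $n=1$.

The map $\Lambda\to G$ lifts to $\Z$, so $\Lambda$ has a basis
$\tau,\delta_1,\delta_2$ with $D=\langle\delta_1,\delta_2\rangle$ in the
kernel. Every element of $\tau+D$ is a slope with simply connected filling. By
Theorem~\ref{one}(b), we may assume that $X$ and $X'$ are spin and induce the
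same structure $\sigma$ on $E$. If $\varphi_\sigma(\gamma)=0$ for some
$\gamma\in\tau+D$, then $\sigma$ does not extend over $E(\gamma)$. In that
case Theorem~\ref{one}(b) applies to the pairs $\alpha,\gamma$ and
$\gamma,\beta$, and we are done.

Otherwise $\varphi_\sigma(\tau)=1$ and $\varphi_\sigma|_D=0$. Then $\alpha$ and
$\beta$ are congruent modulo $2$ to elements of $\tau+D$. By
Theorem~\ref{one}(b) again, it is enough to compare $\tau$ with $\tau+c$ for
$c\in\{\delta_1,\delta_2,\delta_1+\delta_2\}$. As $\sigma$ does not extend over
$E(c)$, the class $w_2(E(c))$ is dual to the core torus. A null homotopy of $c$
in $E$ and a meridian disk form a sphere that meets this torus once. So, with
$L=\langle\tau,c\rangle$, the two surgeries on $\ell_c$ are diffeomorphic and
are not spin. They are $E\cup P(c,\tau)$ and $E\cup P(c,\tau+c)$, and hence are
$E(\tau)\#S_1$ and $E(\tau+c)\#S_1$. This finishes the case $n=1$.

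For general $n$, choose slopes $\tau_i$ that generate the images of the
$\Lambda_i$ in $G$. Change the $\alpha_i$ to the $\tau_i$ one at a time, and do
the same with the $\beta_i$. All the fillings that occur are simply connected,
and each step is a log transform whose exterior has cyclic fundamental group.
The case $n=1$ applies to each step.

Assume next only that $G$ has finitely many normal subgroups with nonabelian
simple quotient. This holds if $G$ is virtually solvable, since every such
quotient kills a fixed solvable normal subgroup of finite index. Call a circle
in $E$ \emph{admissible} if it is nontrivial in each of these quotients. The
group $G$ maps onto their product. The product is perfect, so $[G,G]$ also maps
onto it. Therefore every class in $H_1(E)$ contains an admissible circle.

Let $\gamma$ be an odd cyclic tuple. A \emph{reduction} of $E(\gamma)$ is the
result of surgery on an admissible circle that generates $H_1(E(\gamma))$. The
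fundamental group of a reduction is finitely generated and has no simple
quotient, abelian or not, so it is trivial. As $H^1(E(\gamma);\Z/2)=0$, the
manifold $E(\gamma)$ has at most one spin structure. Thus each such circle has
a framing for which the reduction is not spin.

Let $R$ and $R'$ be reductions of $E(\gamma)$ along disjoint circles, with $R'$
not spin. Doing both surgeries gives a manifold that is not spin, and so is
both $R\#S_1$ and $R'\#S_1$. It follows that $M(\gamma)=R\#S_1$ does not depend
on the reduction.

Now let $\gamma$ and $\gamma'$ be odd cyclic tuples that differ in one entry.
Some class in $H_1(E)$ generates both $H_1(E(\gamma))$ and $H_1(E(\gamma'))$.
Indeed, it only has to avoid two proper subspaces of $H_1(E)\otimes\Z/p$ for
finitely many $p$. Take an admissible circle in this class, framed so that the
reduction of $E(\gamma)$ is not spin. The two reductions along this circle are
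related by one log transform, so $M(\gamma)\cong M(\gamma')$ by
Theorem~\ref{one}(b). Lemma~\ref{path} then gives $M(\alpha)\cong M(\beta)$.
Since $X\#S_1$ is a reduction of $X$, and $X'\#S_1$ is a reduction of $X'$, we
obtain our second theorem.

\begin{theorem}\label{links}
Let $X$ and $X'$ be simply connected manifolds related by simultaneous log
transforms on any number of tori. Let $G$ be the fundamental group of the
complement of the tori.
\begin{itemize}
\item[(a)] If $G$ is cyclic, then $X\#S_1\cong X'\#S_1$.
\item[(b)] If $G$ is virtually solvable, or more generally has only finitely
many normal subgroups with nonabelian simple quotient, then
$X\#S_1\#S_1\cong X'\#S_1\#S_1$.
\end{itemize}
\end{theorem}

\section*{Heegaard Floer invariants}

We will show that log transforms between homology balls change the relative
Heegaard Floer invariant only by a class killed by $U$. We will then build
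contractible manifolds whose invariants differ by a class of arbitrarily large
$U$-torsion order. The idea of bounding the effect of a move in this way, and
beating the bound with a reflection, comes from the work of Morgan and Szab\'o
on $h$-cobordisms \cite{MS}. Ladu developed it in Floer homology, and showed
that no single cork relates all exotic pairs with boundary \cite{L1,L2}. The
new point here is a bound that holds for all log transforms at once.

Coefficients are in $\F=\Z/2$. A connected spin$^c$ cobordism $(W,\s)$ between
connected 3-manifolds induces an $\F[U]$-linear map $F_{W,\s}$ on $HF^-$. For a
4-manifold with connected boundary we remove a ball, and write $F_{W,\s}(1)$
for the image of the generator of $HF^-(S^3)$, which has degree $-2$. We will
use the following results.

\begin{description}
\item[Fact 1] (\cite{OS3,Ze,OS1}) The maps are natural under diffeomorphisms.
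They intertwine the actions of 1-cycles in the two ends that are homologous in
$W$. A composite $F_{W_2,\s_2}F_{W_1,\s_1}$ is the sum of the maps $F_{W,\s}$
over the $\s$ that restrict to $\s_1$ and $\s_2$. If $\s$ is torsion on the
ends, the map has degree $(c_1(\s)^2-2\chi(W)-3\operatorname{sign}(W))/4$, and
only finitely many $\s$ contribute in a given degree. Blowing up, with
$|\langle c_1,e\rangle|=2k+1$ on the exceptional sphere, multiplies the map by
$U^{k(k+1)/2}$. A homology cobordism between homology spheres induces an
isomorphism on $HF^\infty=\F[U,U^{-1}]$.

\item[Fact 2] (\cite[Proposition 8.4]{OS1}) In the torsion spin$^c$ structure,
$HF^-(T^3)$ injects into
$HF^\infty(T^3)=(H^2(T^3)\oplus H^1(T^3))\otimes\F[U,U^{-1}]$. The copies of
$H^2$ lie in degrees $\frac12+2\Z$, and $H_1(T^3)$ maps them to the copies of
$H^1$ by contraction.

\item[Fact 3] (\cite[Theorem 3.1]{OS2}) Let $\Sigma\subset W$ be a torus with
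$\langle c_1(\s),\Sigma\rangle-\Sigma\cdot\Sigma=-2$ and
$\langle c_1(\s),\Sigma\rangle<0$. Then
$F_{W,\s}(\,\cdot\,)=F_{W,\s-\PD[\Sigma]}(\xi\otimes\,\cdot\,)$, where $\xi$ is
a linear combination of $U$ and an element of
$\bigwedge^2(H_1(W)/\mathrm{Tors})$.

\item[Fact 4] (\cite{OS4,MO}) Let $Z$ be the trace of $-1$ surgery on the
positive $(2,2g+1)$ torus knot, and let $a$ generate $H_2(Z)$. The completion
of $HF^-(\partial Z)$ contains the quotient of
$\prod_{s\in\Z}\F[[U]]\,b_s$ by the (possibly infinite) combinations of the
elements $U^{v_s}b_s+U^{v_s+s}b_{s-1}$. Here $v_s$ and $v_s+s$ are nonnegative,
$v_0=\lceil g/2\rceil$, and $b_s=F_{Z,\s}(1)$ for
$\langle c_1(\s),a\rangle=2s+1$.
\end{description}

Let $X$ be a $\Z/2$-homology ball whose boundary $Y$ is an integral homology
sphere. Define
$$\Psi(X)=\sum_\s F_{X,\s}(1)\in HF^-(Y).$$
We claim that $U\Psi(E(\alpha))=U\Psi(E(\beta))$ whenever both fillings are
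such balls. An odd filling of $E$ has connected boundary and Euler
characteristic one, so it too is a $\Z/2$-homology ball. By Lemma~\ref{path},
we may therefore assume that $n=1$.

The first step is a version of the formula of Morgan, Mrowka and Szab\'o
\cite{MMS}; compare \cite{Mk}. Let $\theta_\alpha\in HF^-(T^3)$ be the
invariant of $T^2\times D^2$ with meridian $\alpha$, in its torsion spin$^c$
structure. It has degree $-\frac32$, so by Fact 2 it lies in a copy of
$H^2(T^3)$. It is killed by the action of $\alpha$, so it is $0$ or
$\PD(\alpha)$. The same alternative holds for all slopes, because $SL(3,\Z)$
permutes them transitively. Either way, $\theta_\alpha$ is a linear function of
$\alpha$ modulo $2$.

View $E$ as a cobordism from $T^3$ to $Y$, and let $F_E$ be the sum of its maps
over the torsion spin$^c$ structures. The composition law gives
$$\Psi(E(\alpha))+\Psi(E(\beta))=F_E(\theta_\alpha+\theta_\beta).$$
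This vanishes if $\alpha\equiv\beta\pmod 2$, so suppose otherwise. We have
$H_1(E)/\mathrm{Tors}=\Z$, and both $\alpha$ and $\beta$ have odd image in this
group. Hence there is a slope $\gamma\equiv\alpha+\beta\pmod2$ with image zero.
Put $W=E(\gamma)$, and let $T$ be its core torus. Then $b_1(W)=1$. Also
$\PD[T]$ has infinite order in $H^2(W)$, since a multiple of $\gamma$ bounds a
surface in $E$. The class
$F_E(\theta_\alpha+\theta_\beta)=F_E(\theta_\gamma)$ is a finite sum of terms
$F_{W,\s}(1)$ with $\langle c_1(\s),T\rangle=0$.

Take any $\s$ with $\langle c_1(\s),T\rangle=0$. Blow up $W$, and extend $\s$
so that $\langle c_1,e\rangle=-3$. Fact 3 applies to a torus in the class
$T+e$, and the new spin$^c$ structure has $\langle c_1,e\rangle=-1$. Since
$b_1(W)=1$, we have $\xi=\epsilon U$ for some $\epsilon\in\F$. The blow up
formula gives
$$UF_{W,\s}(1)=\epsilon\,UF_{W,\s-\PD[T]}(1).$$
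This relation can be iterated. The structures $\s-k\PD[T]$ are distinct and
their maps have the same degree, so $F_{W,\s-k\PD[T]}(1)=0$ for large $k$.
Thus $UF_{W,\s}(1)=0$, which proves the claim.

\begin{lemma}\label{bound}
If two $\Z/2$-homology balls $X$ and $X'$, bounded by an integral homology
sphere, are related by simultaneous log transforms, then $U\Psi(X)=U\Psi(X')$.
\end{lemma}

We next construct the examples. Fix $m\ge1$, and take $Z$ as in Fact 4 with
$g=2m+1$, so that $v_0=m+1$. Define a map to $\F[U]/U^{m+1}$ by sending $b_s$
to $U^{s(s+1)/2}$ for $s\ge0$, and to zero for $s<0$. It kills every relation
in Fact 4 and sends $b_0+b_{-1}$ to $1$. Therefore
\begin{equation}\label{deep}
U^m(b_0+b_{-1})\ne0.
\end{equation}

Let $M=Z\#S_0$. We need a diffeomorphism $\Phi$ of $M$, fixing the boundary,
that acts as $-1$ on $H_2(M)$. As $Z$ is not spin, $M\cong Z\#\CP\#\CPb$. Let
$h$ and $e$ be the usual spheres of square $1$ and $-1$. The class $h-e$ is
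represented by a sphere $f$ with trivial normal bundle that meets $e$ once.
Represent $a$ by an immersed sphere in $Z$, and add kinks until its double
points have signed count zero. Tube it to $e$, and remove the double points by
tubing into parallel copies of $f$. The copies of $f$ cancel in homology, so we
get an embedded sphere of square $-2$ in the class $a+e$. The reflection
$\rho_x$ in an embedded sphere $x$ of square $\pm1$ or $-2$ is realized by a
diffeomorphism supported near the sphere. Now
$\rho_a=\rho_{a+e}\rho_e\rho_{a+e}$ and $-1=\rho_a\rho_e\rho_h$, so $\Phi$
exists.

In $M=Z\#S_0$, let $A=S^2\times pt$ and $B=\Phi(pt\times S^2)$. These spheres
have trivial normal bundles and simply connected complements, and
$A\cdot B=-1$. Surgery on $A$ gives $Z$. Surgery on $B$ also gives $Z$, by way
of $\Phi^{-1}$, but this identification sends $a$ to $-a$. We now apply the
argument of the cork theorem \cite{CFHS,Ma,Ki}. We include it because $M$ has
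boundary and because we need to keep track of the stabilization.

The group $\pi_1(M-(A\cup B))$ is perfect. It is generated by finitely many
meridians of $A$, and also by finitely many meridians of $B$. Finger moves of
$B$ through $A$ make the first set commute with the second, so we may assume
that the group is trivial. Extend a neighborhood of $A\cup B$ to a handle
decomposition of $M$ with no further 0-handles. Let $N_1$ be this neighborhood
together with all the 1-handles. The usual plumbing diagram of $N_1$ has dotted
circles $d_1,\dots,d_r$ and two 0-framed unknots $A$ and $B$. Either of these
unknots forms an unlink with the dotted circles.

The complement of $N_1$ is simply connected, so the remaining 2-handles
normally generate $\pi_1(\partial N_1)$. Introduce $r$ canceling
2-handle/3-handle pairs. Slide the new 2-handles over the old ones until their
attaching circles are homotopic in $\partial N_1$ to meridians of the $d_i$.
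Let $N$ be the union of $N_1$ and these $r$ handles. Let $C$ and $C'$ be the
results of surgery on $A$ and on $B$ in $N$.

A diagram of $C$ is obtained by putting a dot on $A$. The new 2-handles kill
the meridians of the $d_i$, and then $B$ kills the meridian of $A$. So $C$ is
simply connected. It has $r+1$ handles of each of the indices one and two, so
it is contractible. The same is true of $C'$. The manifold $N$ is obtained from
either one by surgery on a circle, and its intersection form is even. Hence
$$C\#S_0\cong N\cong C'\#S_0.$$

Let $V$ be the closure of $M-N$, so that $H_2(V)$ is generated by $a$. Let
$\tfrak$ be the spin$^c$ structure on $V$ with
$\langle c_1(\tfrak),a\rangle=1$. The manifolds $C\cup V$ and $C'\cup V$ are
the two copies of $Z$ described above. So $F_{V,\tfrak}$ sends $\Psi(C)$ to
$b_0$ and $\Psi(C')$ to $b_{-1}$. By \eqref{deep},
\begin{equation}\label{diff}
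U^m\Psi(C)\ne U^m\Psi(C').
\end{equation}

We can remove the dependence on the identification of the boundaries. For any
closed 3-manifold $Y$, Akbulut and Ruberman construct a homology cobordism $K$
from $Y$ to a manifold $Y'$ with three properties \cite[proof of Theorem
A]{AR}. The group $\pi_1(Y)$ normally generates $\pi_1(K)$. The union of $K$
with some cobordism from $Y'$ to $Y$ is $Y\times[0,1]$. Every orientation
preserving diffeomorphism of $Y'$ extends over $K$ as the identity on $Y$.
Replace $C$ and $C'$ by $C\cup K$ and $C'\cup K$. They are still contractible,
and they are still diffeomorphic after adding $S_0$. The inequality
\eqref{diff} persists because the map induced by $K$ is injective. Any
orientation preserving diffeomorphism onto the new $C'$ can be corrected to
agree with a given identification of the boundaries.

Finally, let $(C_0,\tau)$ be a cork, that is, a contractible manifold with a
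diffeomorphism of its boundary. The classes $\Psi(C_0)$ and $\tau_*\Psi(C_0)$
have the same image in $HF^\infty$, so some power of $U$ kills their sum. By
the composition law, the same power kills the change in $\Psi(X)$ caused by
twisting along any copy of $C_0$ in $X$. Given finitely many corks, choose
$m\ge1$ so that $U^m$ does this for all of them, with both orientations. By
Lemma~\ref{bound}, $U^m\Psi$ is also unchanged by simultaneous log transforms.
Comparison with \eqref{diff} gives the last theorem. The homeomorphism in its
statement comes from Freedman's classification \cite{F}.

\begin{theorem}\label{no}
Fix any finite set of corks. There are homeomorphic contractible manifolds $C$
and $C'$ with $C\#S_0\cong C'\#S_0$ and the following property. Consider any
sequence of $\Z/2$-homology balls that starts at $C$, in which each term is
obtained from the previous one by simultaneous log transforms or by a twist
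along one of the given corks. Then no term admits an orientation preserving
diffeomorphism to $C'$.
\end{theorem}

In particular, $C'$ is not obtained from $C$ by surgery on any link of tori
with trivial normal bundles. Geometrically null log transforms preserve the
fundamental group and the Euler characteristic, so no sequence of them leads
from $C$ to $C'$ either.

\end{document}
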